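\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
   \z@{1.25\linespacing\@plus.7\linespacing}{.5\linespacing}%
   {\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\BNG}{B_{\nabla}G}
\newcommand{\Bor}[1]{(#1_G)_{\nabla}}

\begin{document}

\title{On equivariant curvature and Frobenius tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed proved that the equivariant curvature of an invariant connection is the
ordinary curvature of the induced connection on the differential Borel
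quotient, and likewise for Chern-Weil forms.  We deduce this theorem from the
fact that vector fields on different factors of a product commute.  The key
step holds for every invariant distribution.  We also shorten the application
to determinant lines.
\end{abstract}
\maketitle

Let $G$ and $H$ be Lie groups, and let $\Theta$ be a $G$-invariant connection
on a $G$-equivariant principal $H$-bundle $P\to X$.  Berline and
Vergne~\cite{BV} define its equivariant curvature by subtracting the moment map
from its curvature.  On the other hand, $\Theta$ induces a
connection~$\Theta_G$ on the differential Borel quotient $\Bor P\to\Bor X$
of~\cite{FH}.  The main theorem of~\cite{F} states that the equivariant
curvature and Chern-Weil forms of~$\Theta$ are the ordinary curvature and
Chern-Weil forms of~$\Theta_G$.

The proof in~\cite{F}, like the earlier computation of Bott and Tu~\cite{BT},
writes down the induced connection form and differentiates it, using Cartan's
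homotopy formula and identities among structure constants to collect the terms.
Redden~\cite{R} obtains the theorem by constructing a basic connection form and
its curvature in the Weil model.  For vector bundles one can instead square the
equivariant covariant derivative, after showing that the Chern-Weil map
intertwines it with the induced covariant derivative; see \cite[\S7.6]{BGV},
\cite[\S3.2]{Wu}, and~\cite{We}.

Here we need neither a formula for the induced connection form nor the
differential of the Weil or Cartan model.  The induced connection is the image
of a \emph{product} of two distributions, and the curvature of a product is a
sum of two terms.  One is the curvature of~$\Theta$, and in the quotient the
other becomes minus the moment map.  Working with horizontal vectors is a
classical device.  The closest precedents known to us are the curvature formula
for an associated bundle~\cite[\S11]{KMS}, which is the case $W=0$ of
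Proposition~\ref{prop} below, and the formula for a quotient connection
in~\cite[\S5.2.3]{DK}, which contains the vector bundle version
of~\eqref{eq:key}.  Our contribution is the derivation from the product
structure.

The first section contains the entire proof.  In the second we recover the
application in~\cite{F} to Dirac operators.

\subsection*{Invariant distributions and $\BNG$}

The \emph{Frobenius tensor} of a distribution $D\subset TN$ is
$R_D(u,u')=-[u,u']\bmod D$, for sections $u,u'$ of~$D$.  It is bilinear over
functions, so it depends only on the values of $u,u'$ at a point.  If
$D=\ker\Theta$ is a connection with curvature
$\Omega=d\Theta+\frac12[\Theta\wedge\Theta]$, then
\begin{equation}\label{eq:curv}
   \Omega(u,u')=\Theta\bigl(R_D(u,u')\bigr),\qquad u,u'\in D.
\end{equation}

We turn left actions into right actions by $y\cdot g=g^{-1}y$, and write $\xi_Y$
for the vector field generated by $\xi\in\fg$ on a $G$-manifold~$Y$.  Let
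$Q\to M$ be a principal $G$-bundle with connection form~$\phi$, horizontal
distribution $V=\ker\phi$, and curvature~$\omega$.  By~\eqref{eq:curv}, we have
$R_V(v,v')=\omega(v,v')_Q\bmod V$.  The quotient map
$q\colon Q\times Y\to Y_Q=Q\times_GY$ collapses the diagonal orbits, so
\begin{equation}\label{eq:orbit}
   q_*\xi_Q=-q_*\xi_Y,
\end{equation}
and at each point $q_*$ maps $V\oplus TY$ isomorphically onto~$TY_Q$.  Thus a
$G$-invariant distribution $W$ on a $G$-manifold~$P$ induces a distribution
$W_Q=q_*(V\oplus W)$ on~$P_Q$.

\begin{proposition}\label{prop}
For $v,v'\in V$ and $w,w'\in W$ at a point of $Q\times P$,
\begin{equation}\label{eq:frob}
   R_{W_Q}\bigl(q_*(v+w),\,q_*(v'+w')\bigr)
   =q_*\bigl(R_W(w,w')-\omega(v,v')_P\bigr)\mod W_Q.
\end{equation}
\end{proposition}

\begin{proof}
Sections of $W_Q$ lift to $q$-related sections of $V\oplus W$, so $q_*$ carries
$R_{V\oplus W}$ to~$R_{W_Q}$.  To evaluate $R_{V\oplus W}$, extend $v,v'$ to
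sections of $V$ on~$Q$ and $w,w'$ to sections of $W$ on~$P$.  Vector fields on
different factors commute, whence
\[
   R_{V\oplus W}(v+w,\,v'+w')=R_V(v,v')+R_W(w,w')=\omega(v,v')_Q+R_W(w,w').
\]
Now apply $q_*$ and use~\eqref{eq:orbit}.
\end{proof}

We recall the language in which the theorem is stated.  The sheaf $\BNG$
classifies principal $G$-bundles with connection.  A map from a manifold $M$ to
the differential Borel quotient $\Bor Y\to\BNG$ consists of such a bundle
$Q\to M$ and a section of $Y_Q\to M$.  Hence a form $\gamma$ on $\Bor Y$ is
determined by its pullbacks $\gamma_Q$ to the manifolds~$Y_Q$.

Choose a basis $\{e_a\}$ of~$\fg$.  The \emph{Cartan model} is
$(\Sym^\bullet\fg^*\otimes\Omega_Y^\bullet)^G$, with the dual basis $\chi^a$ of
$\fg^*$ placed in degree~$2$.  The \emph{Weil model} consists of the basic
elements in the free extension of $\Omega_Y^\bullet$ by generators
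$\theta^a,\nu^a$ of degrees $1,2$.  The substitution $\theta\mapsto0$,
$\nu\mapsto\chi$ is a bijection from the Weil model to the Cartan
model~\cite[\S5]{MQ}.  An element $\beta$ of the Weil model represents the form
$\gamma$ for which $q^*\gamma_Q=\beta(\phi,\omega)$.  (Every form has a unique
representative \cite[Theorem~7.28]{FH}, though our argument does not use this.)
Since $\phi$ vanishes on~$V$, the restriction of $\beta(\phi,\omega)$ to
$V\oplus TY$ is $\alpha(\omega)$, where $\alpha$ is the image of $\beta$ in the
Cartan model.  Since $V\oplus TY$ maps onto~$TY_Q$, this restriction determines
the form.  So an element $\alpha$ of the Cartan model represents $\gamma$
exactly when, for every~$(Q,\phi)$,
\begin{equation}\label{eq:cartan}
   q^*\gamma_Q=\alpha(\omega)\qquad\text{on }V\oplus TY.
\end{equation}

Now let $\pi\colon P\to X$ be a $G$-equivariant principal $H$-bundle and
$W=\ker\Theta$ a $G$-invariant connection with curvature~$\Omega$.  Then $W_Q$
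is a connection on $P_Q\to X_Q$; call its connection form $\Theta_Q$ and its
curvature~$\Omega_Q$.  By definition, $\Theta_G$ is the connection on
$\Bor P\to\Bor X$ whose pullbacks are the~$\Theta_Q$.  We regard curvatures as
$\fh$-valued forms on total spaces, and write $\iota_a$ for contraction
with~$(e_a)_P$.

\begin{theorem}[{\cite[Theorem~8]{F}}]\label{thm:main}
In the Cartan model the curvature of $\Theta_G$ is
\[
   \Omega_G=\Omega-\chi^a\,\iota_a\Theta,
\]
and the Chern-Weil form of $\Theta_G$ attached to an $H$-invariant polynomial
$f$ on~$\fh$ is~$f(\Omega_G)$.
\end{theorem}

\noindent
The element $\Omega_G$, which is $G$-invariant because $\Theta$ is, is the
equivariant curvature of~\cite{BV}.  Neither group is assumed compact or
connected, and the action need not be free or proper.

\begin{proof}
On each slice $\{b\}\times P$ the map $q$ is $H$-equivariant and carries $W$
into~$W_Q$, so it pulls $\Theta_Q$ back to~$\Theta$.  Applying $\Theta_Q$
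to~\eqref{eq:frob} and using~\eqref{eq:curv}, we find
\begin{equation}\label{eq:key}
   q^*\Omega_Q=\Omega-\Theta(\omega_P)=\Omega_G(\omega)
\end{equation}
on $V\oplus W$.  Both sides vanish if one argument is tangent to a fiber
of~$\pi$, so \eqref{eq:key} holds on $V\oplus TP$.  This is~\eqref{eq:cartan}
for the curvature.  Applying $f$ and descending from $P$ to~$X$
gives~\eqref{eq:cartan} for the Chern-Weil form.
\end{proof}

\begin{remark}
The longer formula of~\cite[Proposition~2(ii)]{F} follows by bilinearity.
By~\eqref{eq:orbit}, a vector $u+z\in TQ\oplus TP$ has the same image under
$q_*$ as $\bigl(u-\phi(u)_Q\bigr)+\bigl(z-\phi(u)_P\bigr)\in V\oplus TP$.
Therefore
\[
   q^*\Omega_Q(u+z,\,u'+z')
   =\Omega\bigl(z-\phi(u)_P,\;z'-\phi(u')_P\bigr)
    -\Theta\bigl(\omega(u,u')_P\bigr),
\]
which expands to
$\Omega-\phi^a\wedge\iota_a\Omega
+\frac12\phi^a\wedge\phi^b\,\iota_b\iota_a\Omega-\omega^a\,\iota_a\Theta$.
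Writing $\theta,\nu$ for $\phi,\omega$ exhibits the Weil representative of the
curvature directly.
\end{remark}

\subsection*{Determinant lines of equivariant families}

By a \emph{spin family} we mean a fiber bundle $X\to S$ with closed even
dimensional fibers, a horizontal distribution~$W$, and a metric and spin
structure on~$T(X/S)$.  These data determine the relative Levi-Civita connection
on~$T(X/S)$ and the Bismut-Freed connection on the determinant line bundle
$\Det\to S$ of the fiberwise Dirac operators.  Both constructions commute with
isomorphisms of spin families and with pullback along maps $S'\to S$.  As
in~\cite{F}, the analytic input is the curvature formula of~\cite{BF}:
\begin{equation}\label{eq:BF}
   \Omega^{\Det}=2\pi i\left[\int_{X/S}\hat A(\Omega^{X/S})\right]_{(2)}.
\end{equation}

\begin{theorem}[{\cite[Theorem~14]{F}}]\label{thm:det}
If $G$ acts on the spin family $X\to S$, then in the Cartan model
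\begin{equation}\label{eq:det}
   \Omega^{\Det}_G
   =2\pi i\left[\int_{X/S}\hat A(\Omega_G^{X/S})\right]_{(2)}.
\end{equation}
\end{theorem}

\noindent
The subscript refers to total degree.  For each $(Q,\phi)$ the bundle
$X_Q\to S_Q$ is a spin family with horizontal distribution~$W_Q$.  Its relative
tangent bundle is $T(X/S)_Q$, and its determinant line bundle is~$\Det_Q$.

\begin{lemma}\label{lem}
The relative Levi-Civita and Bismut-Freed connections of $X_Q\to S_Q$ are
induced, in the sense of the previous section, from those of $X\to S$.
\end{lemma}

\begin{proof}
It suffices to compare parallel transport along paths.  Any path in $S_Q$ can be
written $\sigma(t)=q\bigl(c(t),s(t)\bigr)$ with $c$ horizontal.  Since
$W_Q=q_*(V\oplus W)$, the map $(t,x)\mapsto\bigl(t,q(c(t),x)\bigr)$ is an
isomorphism of spin families $s^*X\to\sigma^*X_Q$.  So for both connections of
the family $X_Q\to S_Q$, the parallel sections along paths lying over $\sigma$
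are the $q\bigl(c(t),p(t)\bigr)$ with $p(t)$ parallel for $X\to S$.  By
definition these are the parallel sections of the induced connections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Apply \eqref{eq:BF} to $X_Q\to S_Q$, pull back to $Q\times S$, and restrict to
$V\oplus TS$.  Fiber integration commutes with pullback and is linear over forms
on~$Q$.  Hence Lemma~\ref{lem} and~\eqref{eq:key}, applied to the two frame
bundles, yield \eqref{eq:det} with $\omega$ substituted for~$\chi$.  Each side
of~\eqref{eq:det} is the sum of a 2-form on~$S$ and a term linear in~$\chi$.
Evaluating on $TS$ equates the 2-forms.  Evaluating on $V$ equates the linear
terms, since every $\xi\in\fg$ occurs as a value of~$\omega$: take the
connection $\xi\,x\,dy$ on the trivial bundle over~$\mathbb R^2$.
\end{proof}

\end{document}
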